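\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Polynomial entire solutions to the $\sigma_{2}$ equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Hessian equation
\[
\sigma_{2}(D^{2}u)=1
\]
has polynomial solutions of degree four on $\R^{n}$ for every $n\geq5$, and that all of its polynomial solutions are quadratic when $n\leq3$. We also show that every polynomial special Lagrangian graph in $\C^{3}$ comes from a harmonic polynomial in two variables.
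\end{abstract}
\maketitle

\section{Introduction}

The main result of this note is that the Bernstein property for the $\sigma_2$ equation fails even among polynomials.

\begin{theorem}\label{exist}
For every $n\geq5$, the equation
\begin{equation}\label{main}
\sigma_{2}(D^{2}u)=1
\end{equation}
has a one-parameter family of pairwise inequivalent solutions on $\R^{n}$ that are polynomials of degree four.
\end{theorem}

Here solutions are equivalent if they are related by rigid motions, the scalings $u\mapsto\pm r^{-2}u(rx)$, and the addition of affine functions. For one member of the family, identify $\R^5$ with the hyperplane $x_1+\dots+x_6=0$ in $\R^6$, read indices modulo $6$, and define $u$ by
\begin{multline}\label{first}
12\sqrt6\,u=6\Big(\sum x_i^2\Big)^2-12\sum x_i^4\\
+4\sum(x_{i+1}-x_i)^3+3\sum(x_{i-1}+x_i+x_{i+1})^2 .
\end{multline}
Nothing of this kind happens in low dimensions, whatever the degree.

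\begin{theorem}\label{rigid}
Let $u$ be a real polynomial solution of \eqref{main} on $\R^n$ of degree $d>2$. Then $d$ is even, and the homogeneous part of $u$ of degree $d$ is not a function of three or fewer linear forms.
\end{theorem}

\begin{corollary}\label{three}
For $n\leq3$, every real polynomial solution of \eqref{main} on $\R^n$ is quadratic.
\end{corollary}

Equation \eqref{main} says that $(\Delta u)^2=2+|D^2u|^2$. Up to sign, then, an entire solution has $\Delta u>|D^2u|$ and is elliptic.

When $n=2$, entire solutions are quadratic by J\"orgens' theorem \cite{J}. In higher dimensions the same conclusion holds under an additional hypothesis. Chang and Yuan \cite{CY} proved it for convex solutions, and Shankar and Yuan \cite{SY1} for semiconvex ones. For solutions of at most quadratic growth it is due to Warren and Yuan \cite{WY} when $n=3$, to Shankar and Yuan \cite{SY2} when $n=4$, and to Li and Wu \cite{LW} in general. For all the equations $\sigma_k=1$, Zhou and Zhu \cite{ZZ} have recently treated convex solutions, and Hu and Jiao \cite{HJ} solutions with a positive quadratic lower bound.

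Some hypothesis is necessary, since Warren \cite{W} found the solution
\begin{equation}\label{warren}
(x^2+y^2-1)e^t+\tfrac14e^{-t}
\end{equation}
of \eqref{main} on $\R^3$, along with similar solutions of $\sigma_k=1$ for $n\geq 2k-1$. More non-polynomial solutions of Hessian equations appear in \cite{Li1,TTW,Li2}. These results leave open whether a solution can be a polynomial of degree greater than two, as it can for $\sigma_1=1$. We know of no earlier elliptic example, for any $k\geq2$ or in any dimension.

In three dimensions, \eqref{main} is the critical phase case $\theta=\pm\pi/2$ of the special Lagrangian equation of Harvey and Lawson \cite{HL},
\begin{equation}\label{slag}
\sum_{i=1}^3\arctan\lambda_i(D^2u)=\theta .
\end{equation}
Yuan \cite{Y} proved that entire solutions with $|\theta|>\pi/2$ are quadratic. Warren's example shows that this fails at the critical phase, and Corollary \ref{three} shows that it remains true there for polynomials. Below the critical phase, one obtains polynomial solutions of every degree from harmonic polynomials in the plane. There are no others.

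\begin{theorem}\label{graphs}
Every real polynomial solution of \eqref{slag} on $\R^3$, of any phase, has the form
\[
u=q+\re p(\zeta),
\]
where $q$ has degree at most two, $p$ is a polynomial in one complex variable, and $\zeta:\R^3\to\C$ is linear. In particular, the special Lagrangian graph $(x,Du(x))\subset\C^3$ is invariant under translation along a line.
\end{theorem}

One dimension is not decided here: we do not know whether \eqref{main} has a non-quadratic polynomial solution when $n=4$. Remark \ref{four} shows where our argument stops. We also leave open whether degrees above four occur, and what happens for $3\leq k<n$.

\section{Proofs}

\subsection{Proof of Theorem \ref{exist}}
It suffices to take $n=5$, since a solution remains a solution when regarded as a function of more variables. We work on
\[
E=\{x\in\R^6:x_1+\dots+x_6=0\},
\]
with indices modulo $6$. The orthogonal projection onto $E$ is $\Pi=(\delta_{ij}-\frac16)$. The Hessian of the restriction of a function $w$ to $E$ is identified with the $6\times6$ matrix $\Pi\,D^2w\,\Pi$. For symmetric matrices put
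\[
\langle X,Y\rangle=\tr X\,\tr Y-\tr(XY),\qquad\text{so that}\qquad\langle X,X\rangle=2\sigma_2(X).
\]
We look for $U=P_4+P_3+P_2$, with $P_j$ homogeneous of degree $j$. Let $A,B,C$ be the Hessians of $P_4,P_3,P_2$ on $E$. Sorted by degree in $x$,
\begin{equation}\label{sorted}
2\sigma_2(D^2U)=\langle A,A\rangle+2\langle A,B\rangle
+\big(\langle B,B\rangle+2\langle A,C\rangle\big)+2\langle B,C\rangle+\langle C,C\rangle .
\end{equation}
We must make the first four terms vanish and the last one positive.

\smallskip
\emph{Degree four.} Write $s=\sum x_i^2$ and $s_4=\sum x_i^4$, and let
\[
P_4=\tfrac14s^2-\tfrac12s_4 .
\]
On $E$ this is twice the fourth elementary symmetric function, the form that defines the classical Burkhardt quartic. Its Hessian is
\[
A=s\Pi+2xx^T-6M,\qquad M=\Pi\operatorname{diag}(x_i^2)\,\Pi .
\]
Since $\Pi x=x$ and $(\Pi_{ij})^2=\frac23\delta_{ij}+\frac1{36}$,
\[
\tr M=\tfrac56s,\qquad x^TMx=s_4,\qquad\tr M^2=\tfrac23s_4+\tfrac1{36}s^2 .
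\]
Therefore $\tr A=2s$ and
\[
\tr A^2=5s^2+4s^2+(24s_4+s^2)+4s^2-10s^2-24s_4=4s^2 .
\]
Thus $\langle A,A\rangle=0$.

\smallskip
\emph{Degree three.} For $i\neq j$, the Hessian of $\frac16(x_i-x_j)^3$ is
\[
B^{ij}=(x_i-x_j)(e_i-e_j)(e_i-e_j)^T .
\]
The vector $e_i-e_j$ lies in $E$, and
\[
(e_i-e_j)^TA(e_i-e_j)=2s-4(x_i^2+x_ix_j+x_j^2).
\]
Hence
\[
\tr B^{ij}=2(x_i-x_j),\qquad\langle A,B^{ij}\rangle=2s(x_i-x_j)+4(x_i^3-x_j^3).
\]
Both expressions sum to zero around any closed cycle of indices. So for a real parameter $\mu$, the cubic
\[
P_3=\frac16\sum_i(x_{i+1}-x_i)^3+\frac\mu6\sum_i(x_{i+2}-x_i)^3
\]
satisfies $\tr B=0$ and $\langle A,B\rangle=0$.

\smallskip
\emph{Degree two.} Adding the squares of the entries of $B$ gives
\begin{multline*}
\tr B^2=\sum_i\big(x_{i+1}-x_{i-1}+\mu(x_{i+2}-x_{i-2})\big)^2\\
+2\sum_i(x_{i+1}-x_i)^2+2\mu^2\sum_i(x_{i+2}-x_i)^2=:x^TGx .
\end{multline*}
The matrix $G$ commutes with the cyclic shift of coordinates. For $k=1,2,3$ let $\vartheta_k=k\pi/3$, and let $E_k$ be spanned by the vectors $(\cos j\vartheta_k)_j$ and $(\sin j\vartheta_k)_j$. Then $E=E_1\oplus E_2\oplus E_3$, with dimensions $2,2,1$, and $G$ acts on $E_k$ as the scalar
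\[
g_k=4(\sin\vartheta_k+\mu\sin2\vartheta_k)^2+4(1-\cos\vartheta_k)+4\mu^2(1-\cos2\vartheta_k).
\]
Explicitly,
\[
g_1=5+6\mu+9\mu^2,\qquad g_2=9-6\mu+9\mu^2,\qquad g_3=8 .
\]
Take $P_2=\frac12x^TCx$, where $C$ vanishes on $E^\perp$ and acts on $E_k$ as the scalar $c_k$, with
\[
c_1=1-\tfrac32\mu,\qquad c_2=\tfrac32\mu,\qquad c_3=\tfrac14+\tfrac94\mu^2 .
\]
Then $\tr C=\frac94(1+\mu^2)$, and $4(\tr C-c_k)=g_k$ for each $k$. The matrix $C$ also commutes with the shift, so its diagonal entries are equal and $\tr(MC)=\frac16s\tr C$. It follows that $\tr(AC)=2x^TCx$, and
\[
2\langle A,C\rangle=4s\tr C-4x^TCx=x^TGx=-\langle B,B\rangle .
\]

\smallskip
\emph{Degree one.} Both $P_3$ and $P_2$ are shift invariant, so $\langle B,C\rangle$ is a shift invariant linear function on $E$. The only such function is zero.

\smallskip
\emph{Degree zero.} What remains of \eqref{sorted} is
\[
\sigma_2(D^2U)=c_1^2+c_2^2+4c_1c_2+2c_3(c_1+c_2)=\tfrac32+3\mu .
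\]
Thus $u_\mu=(\frac32+3\mu)^{-1/2}U$ solves \eqref{main} for every $\mu>-\frac12$. The choice $\mu=0$ gives \eqref{first}, because then $c_k=\frac14(1+2\cos\vartheta_k)^2$.

Equivalent solutions have the same value of $\inf|\Delta u|$. Since $\Delta U=2s+\tr C$,
\[
\inf|\Delta u_\mu|=\tfrac94(1+\mu^2)\big(\tfrac32+3\mu\big)^{-1/2}.
\]
The derivative of this expression has the sign of $(3\mu-1)(\mu+1)$. So the solutions with $\mu\geq\frac13$ are pairwise inequivalent. \qed

\subsection{Proof of Theorem \ref{rigid}}
We may assume $\Delta u>0$. Let $P$ be the homogeneous part of $u$ of degree $d$. Rescaling gives $\sigma_2(D^2P)=0$ and $\Delta P\geq0$. Hence $\Delta P=|D^2P|$ is a nonzero, nonnegative form, so $d$ is even and $d\geq4$. If $P$ is a function of at most three linear forms, then after a rotation we may regard it as a form on $\R^3$. The next two lemmas rule this out.

\begin{lemma}\label{ternary}
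Let $P$ be a real homogeneous polynomial on $\R^3$ of degree $d\geq4$ with $\sigma_2(D^2P)=0$. Then $P$ is a constant multiple of the $d$-th power of a real linear form.
\end{lemma}

\begin{proof}
If $\det D^2P\equiv0$, then $D^2P$ has rank at most one at every real point, so $dP_i\wedge dP_j=0$. Contracting with $x$ and using Euler's identity gives $P_i\,dP_j=P_j\,dP_i$. The partial derivatives of $P$ are therefore proportional, which is the conclusion. Assume from now on that $\det D^2P\not\equiv0$. We derive a contradiction.

\smallskip
\emph{Step 1: the Legendre transform.} We work on $\C^3$, with the dot product extended bilinearly. Put $y=DP(x)$. Then $\C(x)$ is a finite extension of $\C(y)$, and
\[
h=x\cdot y-P=(d-1)P\in\C(x)
\]
is a multivalued algebraic function of $y$, with $Dh=x$ and $D^2h=(D^2P)^{-1}$. An invertible $3\times3$ matrix $X$ has $\tr X^{-1}=\sigma_2(X)/\det X$. So every branch of $h$ satisfies
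\begin{equation}\label{legendre}
\Delta h=0,\qquad y\cdot Dh=\nu h,\qquad D^2P(Dh)\,D^2h=I,
\end{equation}
where $\nu=d/(d-1)$.

Let $\Sigma$ be the union of the finitely many irreducible surfaces $S\subset\C^3$ at whose general point some branch of $h$ is not holomorphic. By homogeneity each $S$ is a cone, and we also view it as a curve in $\mathbb P^2$. Let $\phi=0$ be its irreducible equation. Near a general point of $S$, the Puiseux expansion writes each branch as a finite sum of terms $\phi^af$. Here the exponents $a$ are rational and distinct modulo $\Z$, and each $f$ is holomorphic and not identically zero on $S$. Differentiation preserves exponents modulo $\Z$, so each term satisfies the first two equations in \eqref{legendre}. The first of these reads
\begin{equation}\label{transport}
a(a-1)(D\phi\cdot D\phi)f+a\phi\,(2D\phi\cdot Df+f\Delta\phi)+\phi^2\Delta f=0 .
\end{equation}
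Some term of some branch has $a\notin\{0,1,2,\dots\}$. Hence $D\phi\cdot D\phi=0$ on $S$. In other words, every tangent line of the curve $S$ is tangent to the conic $y\cdot y=0$. By projective duality, $S$ is either this conic or one of its tangent lines.

\smallskip
\emph{Step 2: the conic does not occur.} Suppose $\phi=y\cdot y$. Then
\[
D\phi\cdot D\phi=4\phi,\qquad D\phi\cdot Df=2(\nu-2a)f,\qquad\Delta\phi=6 .
\]
Dividing \eqref{transport} by $\phi$ and restricting to $S$ gives $a(2\nu+1-2a)=0$. A branch that is not holomorphic must therefore have the form
\[
h=f_0+\phi^{1+\beta}f,\qquad\beta=\frac12+\frac1{d-1},
\]
with $f_0$ holomorphic. Since $d\geq4$, we have $\frac12<\beta<1$.

Choose a nonzero $y_0\in S$ with $f(y_0)\neq0$, and approach it along $y=y_0+\varepsilon\eta$, where $\eta\cdot y_0\neq0$ and $\varepsilon\downarrow0$. With $X_0=D^2P(Df_0(y_0))$ and a constant $c\neq0$, we have
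\begin{align*}
D^2P(Dh)&=X_0+O(\varepsilon^\beta),\\
D^2h&=c\,\varepsilon^{\beta-1}y_0y_0^T+D^2f_0(y_0)+O(\varepsilon^\beta).
\end{align*}
As $2\beta>1$, the last equation in \eqref{legendre} becomes
\[
I=c\,\varepsilon^{\beta-1}X_0y_0y_0^T+X_0D^2f_0(y_0)+o(1).
\]
As $\beta<1$, this forces $X_0y_0=0$, and then $X_0D^2f_0(y_0)=I$. So $X_0$ is both singular and invertible, which is absurd.

\smallskip
\emph{Step 3: monodromy.} We now know that $\Sigma$ is a union of planes
\[
\ell_i(y)=\xi_i\cdot y=0,\qquad\xi_i\cdot\xi_i=0,\qquad i=1,\dots,r .
\]
No three tangent lines of a conic are concurrent, and $\xi_i\cdot\xi_j\neq0$ for $i\neq j$. By a theorem of Zariski \cite{Z} (see also \cite{Ha}), the complement in $\mathbb P^2$ of finitely many lines, no three concurrent, has abelian fundamental group. If $r\geq1$, then $\C^3\setminus\Sigma$ is the product of this complement with $\C^*$. So $\pi_1(\C^3\setminus\Sigma)$ is abelian for every $r\geq 0$. Removing a further algebraic set of codimension at least two does not change this group. Thus the monodromy group of $h$ is abelian.

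This has two consequences. First, $\C(y)(h)$ is a Galois extension of $\C(y)$. It therefore contains all the branches of $h$, and so does the larger field $\C(x)$. Second, some nonzero linear combination $g$ of the branches is a common eigenvector of the monodromy. Since a single-valued algebraic function is rational,
\[
g=p\,\ell_1^{a_1}\cdots\ell_r^{a_r},
\]
where the $a_i$ are rational and $p$ is a polynomial divisible by none of the $\ell_i$. The function $g$ is harmonic and homogeneous of degree $\nu\notin\Z$. So $r\geq1$, and we may assume $a_1\notin\Z$.

Apply \eqref{transport} with $\phi=\ell_1$ and $f=g\,\ell_1^{-a_1}$. It gives $\xi_1\cdot Df=0$ on the plane $\ell_1=0$. This plane contains $\xi_1$; let $m$ be a nonzero linear form on it with $m(\xi_1)=0$. The restriction of $f$ is homogeneous and constant in the direction $\xi_1$, so
\[
p\,\ell_2^{a_2}\cdots\ell_r^{a_r}=c\,m^{\nu-a_1}\quad\text{on }\{\ell_1=0\},\qquad c\neq0 .
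\]
The forms $m,\ell_2,\dots,\ell_r$ vanish on distinct lines of the plane. Comparing orders along these lines shows that $\nu-a_1$ and $a_2,\dots,a_r$ are integers. Hence $g$ is $\ell_1^{1/(d-1)}$ times a rational function of $y$.

Since $g\in\C(x)$, the polynomial $\ell_1(y)=\xi_1\cdot DP(x)$ is a $(d-1)$-th power in $\C(x)$. It is homogeneous of degree $d-1$, so
\[
\xi_1\cdot DP=\zeta^{d-1}
\]
for a complex linear form $\zeta$ in $x$.

\smallskip
\emph{Step 4: reality.} The real and imaginary parts of $\xi_1$ are orthogonal and of equal length. After a real rotation and a rescaling of $\xi_1$, we have on $\R^3$
\[
P_1+iP_2=\zeta^{d-1},\qquad P_1-iP_2=\bar\zeta^{\,d-1}.
\]
The forms $\zeta$ and $\bar\zeta$ are not proportional, because $\det D^2P\not\equiv0$. Applying $\partial_1-i\partial_2$ to the first identity and $\partial_1+i\partial_2$ to the second, we see that $P_{11}+P_{22}$ is a constant multiple of both $\zeta^{d-2}$ and $\bar\zeta^{\,d-2}$. It is therefore zero, and
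\[
0=\sigma_2(D^2P)=-P_{11}^2-P_{12}^2-P_{13}^2-P_{23}^2 .
\]
The first row of $D^2P$ vanishes, contrary to $\det D^2P\not\equiv0$.
\end{proof}

A power of a linear form does solve $\sigma_2=0$, so to exclude it we have to use the lower order terms of $u$. The change of variables below is the partial Legendre transform, used by Donaldson \cite{D} and He \cite{He} for the equation $u_{tt}\Delta_xu-|D_xu_t|^2=1$.

\begin{lemma}\label{power}
Let $u$ be a polynomial solution of \eqref{main} on $\R^n$ of degree $d\geq4$, with $\Delta u>0$. Then its part of degree $d$ is not a multiple of a power of a linear form.
\end{lemma}

\begin{proof}
Suppose that this part is $ct^d$ in orthonormal coordinates $(x,t)\in\R^{n-1}\times\R$. As noted above, $d$ is even and $c>0$. Equation \eqref{main} can be written
\begin{equation}\label{factor}
(\Delta_xu)\big(u_{tt}+\tfrac12\Delta_xu\big)=1+|D_xu_t|^2+\tfrac12|D_x^2u|^2 .
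\end{equation}
The first factor on the left is positive because $\Delta u>|D^2u|$. Hence so is the second.

\smallskip
\emph{Step 1: choice of weights.} Let $u_0(x)=u(x,0)$, $e=\max\{2,\deg u_0\}$, and
\[
\kappa_0=\frac{d-1}{e-1}.
\]
Let $\kappa$ be the least among $\kappa_0$ and the numbers $(d-1-j)/|\alpha|$, where $x^\alpha t^j$ runs over the monomials of $u_t$ with $\alpha\neq0$. Since $u-ct^d$ has degree less than $d$, we have $\kappa>1$.

Give $t$ weight $1$ and each $x_i$ weight $\kappa$. The weight of a polynomial is the largest weight of its monomials. Then $u_t$ has weight $d-1$, and we denote its part of that weight by
\[
V(x,t)=cd\,t^{d-1}+\cdots .
\]
Put $N=d-1-\kappa\geq0$. The entries of $D_xu_t$ and $D_x^2u_0$ have weight at most $N$. Those of $D_x^2(u-u_0)$ have weight at most $d-2\kappa<N$. So the right side of \eqref{factor} has weight at most $2N$, and its part of weight $2N$ is $|D_xV|^2+f(x)$, where one of the following holds.
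\begin{enumerate}
\item[(a)] $\kappa=\kappa_0$. Then $f$ is the top degree part of $1+\frac12|D^2u_0|^2$, and so is a nonzero sum of squares of polynomials in $x$.
\item[(b)] $\kappa<\kappa_0$. Then $f=0$, and $D_xV\not\equiv0$ by the choice of $\kappa$.
\end{enumerate}

The weight of $\Delta_xu$ is at most $N<d-2$. The second factor in \eqref{factor} therefore has weight $d-2$ and leading part $V_t$. This factor is positive, so rescaling gives $V_t\geq0$. Weights add under multiplication, so $\Delta_xu$ in fact has weight at most $2N-(d-2)=d-2\kappa$. Let $W$ be its part of weight $d-2\kappa$. From \eqref{factor} and the identity $(\Delta_xu)_t=\Delta_xu_t$ we obtain
\begin{equation}\label{limit}
WV_t-|D_xV|^2=f(x),\qquad W_t=\Delta_xV .
\end{equation}

\smallskip
\emph{Step 2: a linear equation.} As a polynomial in $t$, $V$ is nondecreasing and has odd degree and constant leading coefficient. So $(x,t)\mapsto(x,V(x,t))$ is a homeomorphism of $\R^n$. Write its inverse as $(x,y)\mapsto(x,\tau(x,y))$. We claim that
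\begin{equation}\label{grushin}
\Delta_x\tau+f(x)\,\tau_{yy}=0\quad\text{on }\R^n
\end{equation}
in the sense of distributions. Consider the operator
\[
L\psi=V_t\,\Delta_x\psi-2D_xV\cdot D_x\psi_t+W\psi_{tt}.
\]
By the second identity in \eqref{limit}, its coefficient matrix is divergence free, so $L$ is formally self-adjoint. Differentiating the first identity in $t$ gives $LV=0$. Given $\varphi\in C_c^\infty(\R^n)$, the function $\psi(x,t)=\varphi(x,V(x,t))$ is smooth with compact support. The chain rule and \eqref{limit} give
\[
L\psi=V_t\,(\Delta_x\varphi+f\varphi_{yy})(x,V).
\]
Substituting $y=V(x,t)$ for each fixed $x$,
\[
\int\tau\,(\Delta_x\varphi+f\varphi_{yy})\,dx\,dy=\int t\,L\psi\,dx\,dt=\int\psi\,Lt\,dx\,dt=0 ,
\]
which proves the claim.

\smallskip
\emph{Step 3: conclusion.} In case (a), write $f=\sum q_j(x)^2$. The operator in \eqref{grushin} is the sum of the squares of the vector fields $\partial_{x_i}$ and $q_j\partial_y$. A nonzero polynomial has a derivative of some order that is a nonzero constant, so these fields and their iterated brackets span $\R^n$ at every point. By H\"ormander's theorem \cite{Ho}, every distribution annihilated by such an operator is smooth. But
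\[
\tau(0,y)=\Big(\frac{y}{cd}\Big)^{1/(d-1)}
\]
is not smooth at $y=0$.

In case (b), \eqref{grushin} and the continuity of $\tau$ show that $\tau(\cdot,y)$ is harmonic for every $y$. The homogeneity $\tau(\rho^\kappa x,\rho^{d-1}y)=\rho\,\tau(x,y)$, for $\rho>0$, gives
\[
|\tau(x,y)|\leq C\big(|x|^{1/\kappa}+|y|^{1/(d-1)}\big).
\]
Since $\kappa>1$, Liouville's theorem makes $\tau$ independent of $x$. Then so is $V$, contrary to (b).
\end{proof}

This completes the proof of Theorem \ref{rigid}, and Corollary \ref{three} follows at once.

\subsection{Proof of Theorem \ref{graphs}}
Assume $\deg u>2$. Equation \eqref{slag} implies
\begin{equation}\label{poly}
\im\big(e^{-i\theta}\det(I+iD^2u)\big)=(\sigma_1-\sigma_3)\cos\theta-(1-\sigma_2)\sin\theta=0 .
\end{equation}
The linearization of \eqref{poly} at $u$ is elliptic: its coefficient matrix is a positive multiple of $(I+(D^2u)^2)^{-1}$. By Corollary \ref{three}, $\cos\theta\neq0$. In terms of $v=u-\frac12|x|^2\tan\theta$, equation \eqref{poly} becomes
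\begin{equation}\label{shifted}
\det D^2v=(\Delta v+2\tan\theta)\sec^2\theta .
\end{equation}
We may discard the affine part of $v$. We use the following results of de Bondt \cite{dB}, which hold for any real polynomial $v$ of degree greater than two in three variables.
\begin{enumerate}
\item[(i)] If $\det D^2v\equiv0$, then $v_{23}=v_{33}=0$ in suitable linear coordinates.
\item[(ii)] If $\det D^2v\not\equiv0$, then in suitable linear coordinates there are weights $0<w_1\leq w_2\leq w_3$ for which the part of $v$ of highest weight has nonzero Hessian determinant.
\end{enumerate}

In case (ii), let $w$ be the weight of $v$. The left side of \eqref{shifted} has weight exactly $3w-2(w_1+w_2+w_3)$. In any linear coordinates the right side is an affine function of $D^2v$, so its weight is at most $w-2w_1$. Hence $w\leq w_2+w_3$, and $v_3$ has weight at most $w_2$.

In both cases, then, $u_3$ is the sum of an affine function and a polynomial $\chi(x_1)$. As a derivative of $u$, it solves the linearized equation, and ellipticity forces $\chi''=0$. So $u_3$ is affine, and $u$ is the sum of a quadratic and a polynomial $g(x_1,x_2)$.

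For $g$, equation \eqref{poly} takes the form
\[
a\det D^2g+b^{ij}g_{ij}+c=0
\]
with constant coefficients, and it is elliptic at $g$. If $a\neq0$, it can be written as $\det(D^2g+X)=c'$ for a constant matrix $X$. Ellipticity gives $c'>0$, and $g$ is quadratic by \cite{J}, contrary to $\deg u>2$. So $a=0$ and $(b^{ij})$ is definite. Up to a quadratic, $g$ is then a harmonic polynomial in suitable linear coordinates on the plane, that is, $g=\re p(\zeta)$. \qed

\begin{example}
With $\omega=e^{i\pi/3}$, the formula
\[
x_j=\tfrac1{\sqrt3}\re(z\omega^j+w\omega^{2j})+\tfrac1{\sqrt6}(-1)^jt
\]
defines an isometry from $\C^2\times\R$ onto $E$. In these coordinates the solution \eqref{first} is given by
\begin{multline*}
12\sqrt6\,u(z,w,t)=3|z^2-\bar w^2|^2+4t^4-4\sqrt2\,t\re(z^3+3\bar zw^2)\\
-6\im(z^2\bar w+w^3+4\sqrt2\,tzw)+12|z|^2+3t^2 .
\end{multline*}
\end{example}

\begin{remark}
In each dimension $5\cdot4^l$ there is a quartic solution whose leading part involves all the variables. In the notation of \eqref{sorted}, suppose that $P_4$ and $P_3$ are forms on $\R^m$ with
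\[
\tr A=2|x|^2,\qquad\tr B=0,\qquad\tr B^2=8|x|^2,\qquad\langle A,A\rangle=\langle A,B\rangle=0 .
\]
By \eqref{sorted}, a multiple of $P_4+P_3+|x|^2/(m-1)$ solves \eqref{main}. The forms constructed above have these properties for $m=5$ and $\mu=\frac13$.

To pass from $m=5\cdot4^l$ to $4m$, index the coordinates of $\R^m$ by the ring $\mathbb F_5\times\mathbb F_4^{\,l}$, and choose an element $\gamma$ such that $\gamma$ and $\gamma-1$ are units. For $x^1,\dots,x^4\in\R^m$ put
\[
\tilde P_4=\sum_{a=1}^4P_4(x^a)+2\sum_{i,j}x^1_i\,x^2_j\,x^3_{i+j}\,x^4_{i+\gamma j},\qquad
\tilde P_3=\sum_{a=1}^4P_3(x^a).
\]
Any two of the four lower indices determine the other two. So if $\{a,b,a',b'\}=\{1,2,3,4\}$, the $(a,b)$ block of $D^2\tilde P_4$ has squared norm $4|x^{a'}|^2|x^{b'}|^2$. In $\sigma_2(D^2\tilde P_4)$ these terms cancel the products of the traces of the diagonal blocks. The other four identities hold block by block, so $\tilde P_4$ and $\tilde P_3$ have the same properties on $\R^{4m}$.
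\end{remark}

\begin{remark}\label{four}
Lemma \ref{ternary} is false on $\R^4$. The form $P=3|x|^4-4\sum x_i^4$ has
\[
\tfrac1{12}D^2P=|x|^2I+2xx^T-4\operatorname{diag}(x_i^2),
\]
a matrix whose trace and norm both equal $2|x|^2$. So $\sigma_2(D^2P)=0$, and the homogeneous equation alone cannot decide the case $n=4$.
\end{remark}

\end{document}
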